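\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Equidistributing and nondense points]
{An elementary proof of the Einsiedler--Maier theorem on
equidistributing and nondense points}
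\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler and Maier proved that if two totally irreducible toral automorphisms
have different weak stable subspaces, then there is a set of full Hausdorff
dimension whose points are equidistributed by the first and have nondense orbit
under the second. We give a short, self-contained proof, based on a Cantor
construction, the pigeonhole principle and a second moment estimate.
\end{abstract}

\maketitle

\section{Introduction}

A single point of the torus $\T^d$ can have very different orbits under two
automorphisms $S$ and $T$. Write $Eq(S)$ for the set of points whose forward
$S$-orbit equidistributes for Lebesgue measure, and $ND(T)$ for the set of
points whose forward $T$-orbit is not dense. For ergodic automorphisms both sets
are large: the first is conull, and the second is winning for Schmidt's game
\cite{BFK}. Since $ND(T)$ is also null, these facts say nothing about
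$Eq(S)\cap ND(T)$, and this set is in fact empty when $S=T$.

For commuting maps, Bergelson, Einsiedler and Tseng \cite{BET} used measure
rigidity to study the analogous set with density in place of equidistribution.
Lytle and Maier \cite{LM} showed that $Eq(S)\cap ND(T)$ has full dimension when
the weak stable subspaces $V_S^{0-}$ and $V_T^{0-}$ together span $\R^d$. For
totally irreducible maps, Einsiedler and Maier \cite{EM} showed that it is
enough for the two subspaces to differ. The purpose of this note is a simpler
proof of their theorem. Throughout, $\dim$ denotes Hausdorff dimension.

\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{main}
If $S$ and $T$ are totally irreducible automorphisms of $\T^d$ with
$V_S^{0-}\neq V_T^{0-}$, then
\[
 \dim\bigl(Eq(S)\cap ND(T)\cap U\bigr)=d
\]
for every nonempty open set $U\subseteq\T^d$, in particular for $U=\T^d$.
\end{theorem}

We also give a short proof of the companion result. It shows that for prime $d$
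the hypothesis of Theorem~\ref{main} holds whenever $ST\neq TS$.

\begin{theorem}[{\cite[Theorem 1.2]{EM}}]\label{commute}
If $S$ and $T$ are totally irreducible automorphisms of $\T^d$ with a common
weak stable subspace whose dimension is coprime to $d$, then $ST=TS$.
\end{theorem}

From \cite{LM,EM} we keep the idea of moving along a weak stable direction of
one map in order to control the other, and the resulting division into two
cases. The proof differs from that of \cite{EM} in three places.

First, \cite{EM} needs $Eq(S)$ and $ND(T)$ to be unions of weak stable leaves.
This is imported from \cite{LM}, where it is proved using spectral
disjointness, the variational principle and the uniqueness of the measure of
maximal entropy. We observe that it suffices to treat \emph{almost every} leaf
for $Eq(S)$ and \emph{short} translations for $ND(T)$. Both then follow at once
from the boundedness of the iterates on the weak stable subspace.

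Second, the longest step in \cite{EM} is equidistribution almost everywhere on
an expanded line. There the torus is replaced by a compact extension, an
argument of Chaika and Eskin \cite{CE} gives limit measures an additional
invariance, and their ergodic components are then identified. We estimate the
Weyl sums directly, by the classical second moment method \cite{W,DEL}. Yaari
\cite[\S2]{Y} used Weyl's criterion in this way for lines through the origin,
either with a unique dominant eigenvalue or, by a deep theorem of van der
Poorten and Evertse, with a rational direction. In general several eigenvalues
of the same modulus may cancel, and Lemma~\ref{density} shows that this happens
only at a set of times of density zero. The lemma is a combinatorial
counterpart of the recurrence argument in \cite[\S4.3]{EM}. Its proof follows a
pattern familiar from density versions of the Skolem--Mahler--Lech theorem; see
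\cite{BGT}.

Third, one explicit measure, used in both cases, takes the place of Schmidt
games and Marstrand's slicing theorem. It is built by the Cantor construction
for lacunary sequences that goes back to Pollington \cite{P} and de Mathan
\cite{dM}, with the times grouped into blocks as in \cite{BFK}.

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and states the textbook facts we use.
Section~\ref{sec:nd} constructs the measure and treats the case
$V_S^{0-}\nsubseteq V_T^{0-}$. Section~\ref{sec:eq} proves equidistribution on
lines and treats the case $V_T^{0-}\nsubseteq V_S^{0-}$, which completes the
proof of Theorem~\ref{main}. Section~\ref{sec:equal}, which is independent of
these two sections, proves Theorem~\ref{commute}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A matrix $S\in\GL_d(\Z)$ is \emph{totally irreducible} if for every $q\geq1$
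the characteristic polynomial of $S^q$ is irreducible over $\Q$. Its \emph{weak
stable subspace} $V_S^{0-}$ consists of the real vectors in the sum of the
complex eigenspaces whose eigenvalues have modulus at most $1$.
\end{definition}

From now on $S$ and $T$ are totally irreducible. We assume $d\geq2$, since for
$d=1$ Theorem~\ref{main} is vacuous and Theorem~\ref{commute} is trivial.

\subsection{Notation and Hausdorff dimension}
We identify subsets of $\T^d$ with their preimages in $\R^d$, which does not
affect dimension. Distances and balls refer to the supremum norm
$\|\cdot\|$. We write $e(y)=e^{2\pi iy}$, and $a\ll b$ means $a\leq Cb$ with
$C$ depending only on data that have been fixed. We use three standard facts.

\begin{itemize}
\item \emph{Weyl's criterion} \cite[Ch.~1, \S6]{KN}. A point $x$ lies in
$Eq(S)$ if and only if $\frac1N\sum_{n=1}^N e(kS^nx)\to0$ for every nonzero row
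vector $k\in\Z^d$. In particular $Eq(S)$ is a Borel set.
\item \emph{Ergodicity} \cite[Chs.~2 and 4]{EW}. If no eigenvalue of $S$ is a
root of unity, then Lebesgue almost every point lies in $Eq(S)$.
\item \emph{The mass distribution principle} \cite[\S4.1]{F}. Suppose that a
random point $Y\in\R^d$ satisfies $\Prob(Y\in B(z,r))\ll r^\alpha$ for all
$z\in\R^d$ and $0<r<1$. Then any set that contains $Y$ almost surely has
dimension at least $\alpha$.
\end{itemize}

\subsection{Growth of vectors}
The following remarks apply equally to $T$. The eigenvalues of $S$ are simple,
so $S$ is diagonalizable over $\C$. Hence
\begin{equation}\label{bounded}
 \|S^nv\|\ll\|v\|\qquad\text{for all } v\in V_S^{0-},\ n\geq0,
\end{equation}
while for each fixed $v\notin V_S^{0-}$ there is $\lambda>1$ with
\begin{equation}\label{growth}
 \lambda^n\ll\|S^nv\|\ll\lambda^n\qquad\text{for all } n\geq0.
\end{equation}
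Here $\lambda$ is the largest modulus of an eigenvalue in whose eigenspace $v$
has a nonzero component.

For $q\geq 1$, the only subspaces of $\Q^d$ (rows or columns) preserved by
$S^q$ are $\{0\}$ and $\Q^d$, since any other would yield a proper factor of
the characteristic polynomial. In particular no eigenvalue of $S$ is a root of
unity. It follows that $V_S^{0-}\neq\R^d$, for otherwise \eqref{bounded} would
force two of the integer matrices $S^n$ to coincide. Also $V_S^{0-}\neq\{0\}$,
as $\lvert\det S\rvert=1$.

\section{Nondense orbits}\label{sec:nd}

This section proves the first half of Theorem~\ref{main}.

\begin{theorem}\label{first}
The conclusion of Theorem~\ref{main} holds if $V_S^{0-}\nsubseteq V_T^{0-}$.
\end{theorem}

\subsection{A Cantor construction along line segments}
For $\delta>0$ put
\[
 E_\delta=\Bigl\{y\in\R^d:\ \liminf_{n\to\infty}\dist(T^ny,\Z^d)\geq\delta\Bigr\}.
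\]
The orbit of a point of $E_\delta$ enters the ball $B(0,\delta/2)\subseteq\T^d$
only finitely often, so $E_\delta\subseteq ND(T)$.

\begin{proposition}\label{cantor}
Let $u\notin V_T^{0-}$, let $Q\subseteq\R^d$ be a ball, and let $0<s<1$. There
are $\delta>0$ and a random pair $(X,\tau)\in Q\times[0,1]$, with $X$ uniformly
distributed in $Q$, such that $Y=X+\tau u$ always lies in $E_\delta$ and
\begin{equation}\label{frostman}
 \Prob\bigl(Y\in B(z,r)\bigr)\ll r^{d-1+s}
 \qquad\text{for all } z\in\R^d,\ 0<r<1.
\end{equation}
\end{proposition}

\begin{proof}
For an integer $M\geq2$ consider the blocks of times
\[
 N_j=\{n\geq0:\ M^{j-1}<4\|T^nu\|\leq M^j\},\qquad j\geq0.
\]
By \eqref{growth} they cover all large $n$, and each has at most $C\log M$
elements, with $C$ independent of $j$ and $M$. Fix $M$ so large that
$M-2C\log M\geq M^s$, and put $\delta=1/(8M^2)$.

Given $x\in Q$, call $t\in[0,1]$ \emph{$n$-bad} if $T^n(x+tu)$ is at distance
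less than $\delta$ from a point of $\Z^d$. Let $I\subseteq[0,1]$ be a closed
interval of length $M^{-j}$, and let $n\in N_j$. If $t,t'\in I$ are $n$-bad,
the corresponding integer points are at distance less than
$\frac14+2\delta<1$, so they coincide. Hence
\[
 |t-t'|<2\delta/\|T^nu\|<M^{-j-1}.
\]
If we cut $I$ into $M$ equal closed pieces, at most two of them therefore
contain an $n$-bad point. So at least $M-2C\log M\geq M^s$ pieces contain no
$n$-bad point for any $n\in N_j$. Call these pieces \emph{good}.

Choose $x=X$ uniformly in $Q$ and put $I_0=[0,1]$. For $j=0,1,\dots$ choose
$I_{j+1}$ uniformly among the good pieces of $I_j$. (For a given piece,
goodness is a closed condition on $x$, so this is a measurable procedure.) Let
$\tau$ be the common point of the $I_j$. For large $n$ it is not $n$-bad, so
$Y\in E_\delta$.

Conditionally on $X$, each possible value of $I_j$ has probability at most
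$M^{-js}$. An interval $J$ with $M^{-j-1}<|J|\leq M^{-j}$ meets at most three
of these values, so
\[
 \Prob(\tau\in J\mid X)\leq3M^s|J|^s,
\]
and this bound is trivial if $|J|>1$. Now if $Y\in B(z,r)$, then $X$ lies
within $r$ of the segment $z-[0,1]u$, an event of probability $\ll r^{d-1}$.
Moreover $\tau$ lies in an interval of length $2r/\|u\|$ determined by $X$ and
$z$, which has conditional probability $\ll r^s$. This proves
\eqref{frostman}.
\end{proof}

\subsection{Proof of Theorem~\ref{first}}

\begin{lemma}\label{leaf}
Almost every $x\in\R^d$ satisfies $x+V_S^{0-}\subseteq Eq(S)$.
\end{lemma}

\begin{proof}
Let $D$ be a countable dense subset of $V_S^{0-}$. As $Eq(S)$ is conull, almost
every $x$ satisfies $x+D\subseteq Eq(S)$. Fix such an $x$ and a Lipschitz
function $f$ on $\T^d$. For $v\in V_S^{0-}$ and $v'\in D$, \eqref{bounded}
gives
\[
 \bigl|f(S^n(x+v))-f(S^n(x+v'))\bigr|\ll\Lip(f)\,\|v-v'\|
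\]
uniformly in $n$. Averaging over $n$ and then letting $v'\to v$, we see that
the ergodic averages of $f$ at $x+v$ converge to $\int f$. Lipschitz functions
are dense in $C(\T^d)$, so $x+v\in Eq(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Choose a ball $Q$ and a short vector $u\in V_S^{0-}\setminus V_T^{0-}$ with
$Q+[0,1]u\subseteq U$. Let $0<s<1$, and let $Y=X+\tau u$ be given by
Proposition~\ref{cantor}. Then $Y\in ND(T)\cap U$. Since $X$ is uniform and
$Y\in X+V_S^{0-}$, Lemma~\ref{leaf} gives $Y\in Eq(S)$ almost surely. By
\eqref{frostman} and the mass distribution principle,
$\dim(Eq(S)\cap ND(T)\cap U)\geq d-1+s$. Let $s\to1$.
\end{proof}

\section{Equidistribution}\label{sec:eq}

Two distinct subspaces cannot contain each other, so Theorem~\ref{main} follows
from Theorem~\ref{first} and the next statement.

\begin{theorem}\label{second}
The conclusion of Theorem~\ref{main} holds if $V_T^{0-}\nsubseteq V_S^{0-}$.
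\end{theorem}

In the next two subsections $w\notin V_S^{0-}$ is fixed, and $\lambda>1$ is its
growth rate under $S$, as in \eqref{growth}.

\subsection{Cancellation is rare}

\begin{lemma}\label{density}
For every nonzero row vector $k\in\Z^d$ the set
\[
 G=\{n\geq1:\ |kS^nw|\geq\lambda^n/n\}
\]
has density one.
\end{lemma}

\begin{proof}
To an infinite set $A\subseteq\N$ attach the space of row vectors
\[
 L(A)=\{h\in\Q^d:\ \lambda^{-n}hS^nw\to0\text{ as $n\to\infty$ in $A$}\}.
\]
By \eqref{growth}, $L(A)\neq\Q^d$. Among all sets of positive upper density,
choose $A$ so that $L(A)$ has maximal dimension.

For some $q\geq1$ the set $A'=\{n\in A:\ n+q\in A\}$ has positive upper
density. Otherwise the translates $A+1,\dots,A+r$ would be pairwise disjoint up
to sets of density zero, and their union would have $r$ times the upper density
of $A$, which is absurd for large $r$.

By definition $L(A')$ contains both $L(A)$ and $L(A)S^q$. Maximality gives
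$L(A')=L(A)$, so $L(A)$ is preserved by $S^q$, and total irreducibility forces
$L(A)=\{0\}$. By maximality again, $L(B)=\{0\}$ for every set $B$ of positive
upper density. But if $B=\N\setminus G$ is infinite, then $k\in L(B)$. So this
set has density zero.
\end{proof}

\subsection{Equidistribution along line segments}
The following statement is \cite[Theorem 4.7]{EM}.

\begin{proposition}\label{line}
For every $x\in\R^d$ we have $x+tw\in Eq(S)$ for almost every $t\in[0,1]$.
\end{proposition}

\begin{proof}
Fix a nonzero row vector $k\in\Z^d$, let $G$ be as in Lemma~\ref{density}, and
put $a_n=kS^nw$, so that $|a_n|\leq C\lambda^n$. There are countably many $k$
and $G$ has density one, so by Weyl's criterion it suffices to show that
\[
 F_N(t)=\frac1N\sum_{n\in G,\ n\leq N}e(kS^nx+ta_n)
\]
tends to $0$ for almost every $t\in[0,1]$.

Let $N$ be large. If $m,n\in G\cap[1,N]$ and $n-m\geq\sqrt N$, then
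\[
 |a_n-a_m|\geq\frac{\lambda^n}{N}-C\lambda^m
 \geq\lambda^m\Bigl(\frac{\lambda^{\sqrt N}}{N}-C\Bigr)\geq N,
\]
and hence $\bigl|\int_0^1e(t(a_n-a_m))\,dt\bigr|\leq1/N$. At most $3N^{3/2}$
pairs $(m,n)$ satisfy $|n-m|<\sqrt N$. Expanding the square therefore gives
\[
 \int_0^1|F_N(t)|^2\,dt\leq3N^{-1/2}+N^{-1}.
\]
Thus $\sum_j|F_{j^4}|^2$ is integrable, and $F_{j^4}(t)\to0$ for almost every
$t$. Finally, for $j^4\leq N<(j+1)^4$ we have
$|F_N(t)|\leq|F_{j^4}(t)|+O(1/j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}

\begin{proof}
Choose a ball $Q$ and short vectors $u\notin V_T^{0-}$ and
$w\in V_T^{0-}\setminus V_S^{0-}$ with $Q+[0,1]u+[0,1]w\subseteq U$. Let
$0<s<1$, and take $\delta$ and $Y$ from Proposition~\ref{cantor}. By
\eqref{bounded} we may shorten $w$ further so that $\|T^nw\|\leq\delta/2$ for
all $n\geq0$. Then
\[
 Y+tw\in E_{\delta/2}\cap U\subseteq ND(T)\cap U
 \qquad\text{for every } t\in[0,1].
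\]
By Proposition~\ref{line} and Fubini's theorem there is a fixed $t\in[0,1]$
such that $Y+tw\in Eq(S)$ almost surely. The translate $Y+tw$ still satisfies
\eqref{frostman}, so the mass distribution principle gives
$\dim(Eq(S)\cap ND(T)\cap U)\geq d-1+s$. Let $s\to1$.
\end{proof}

\section{Equality of weak stable subspaces}\label{sec:equal}

\subsection{Proof of Theorem~\ref{commute}}
In place of the Galois theory of \cite[\S5]{EM} we use Wedderburn's theorem
\cite[Ch.~XVII, \S3]{L}: if a unital subalgebra $R\subseteq\Mat_d(\Q)$ acts
irreducibly on $\Q^d$ and has centralizer $F$, then $R=\End_F(\Q^d)$.

\begin{proof}
Let $R$ be the unital $\Q$-algebra generated by $S$ and $T$. The space $\Q^d$
is a line over the field $\Q[S]$. So $R$ acts irreducibly, and its centralizer
$F$ is a subfield of $\Q[S]$. Hence $R\cong\Mat_p(F)$ with $p=d/[F:\Q]$.

The $p$ diagonal matrix units of $R$ are orthogonal idempotents with sum $1$,
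and they are conjugate in $R$. They therefore split every $R$-invariant
subspace of $\R^d$ into $p$ subspaces of equal dimension. Since
$V_S^{0-}=V_T^{0-}$ is $R$-invariant, $p$ divides both its dimension and $d$.
Thus $p=1$, and $R$ is commutative.
\end{proof}

\subsection{Concluding remarks}
The proof of Theorem~\ref{main} uses only two properties of the integer matrix
$T$: it is diagonalizable over $\C$, and it has an eigenvalue of modulus
greater than $1$. The argument does need a direction that is bounded for one
map and expanded by the other. It therefore says nothing about the noncommuting
pair with $V_S^{0-}=V_T^{0-}$ exhibited in \cite[\S5.3]{EM}.

\end{document}
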